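\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm,slashed,enumitem}
\usepackage[a4paper,total={15cm,24cm}]{geometry}

\newcommand{\mR}{\mathbb{R}}
\newcommand{\pp}{\mathbf{p}}
\newcommand{\qq}{\mathbf{q}}
\newcommand{\xx}{\mathbf{x}}
\newcommand{\lb}{\mathbf{l}}
\newcommand{\bt}{{\boldsymbol\tau}}
\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\newcommand{\vep}{\varepsilon}
\newcommand{\vt}{\vartheta}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\si}{\sigma}
\newcommand{\p}{\partial}
\newcommand{\w}{\omega}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Kc}{\mathcal{K}}
\newcommand{\Mc}{\mathcal{M}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Tc}{\mathcal{T}}
\newcommand{\ov}{\overline}
\newcommand{\con}{\mathrm{const}}
\newcommand{\inc}{\mathrm{in}}
\newcommand{\ret}{\mathrm{ret}}
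\newcommand{\reg}{\mathrm{reg}}
\newcommand{\ir}{\mathrm{ir}}
\newcommand{\fsl}{\slashed}
\newcommand{\ls}{\lessapprox}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}

\title{The undressed electron to all orders\\ in the incoming radiation field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Herdegen has shown that in the almost radial gauge the first order correction to the Dirac field is a Hilbert space operator whose incoming limit vanishes, and has conjectured the same behavior for higher orders. We prove this in every order for the sum of all graphs without internal photon lines, that is, for the Wick-ordered expansion in the quantum incoming potential. Our hypotheses are weaker, and we obtain rates of decay. At time scale $\La$ each correction is $O(\La^{-1+\delta})$ on the mass shell and $O(\La^{-1/2+\delta})$ off the shell, for every $\delta>0$. Already in the first order neither exponent can be improved. We also show that, with the retarded photon propagator tentatively proposed by Herdegen, the first order theorem does not extend to the complete field. Above the three-particle threshold the second order term grows at least as $\La^{1/2}\log\La$, whatever the renormalization.
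\end{abstract}

\section{Introduction}

In a quantum field theory of massive particles, fields are tied to particles by the asymptotic condition: a suitably averaged interacting field approaches a free field in the remote past. In perturbation theory this holds in every order \cite{eg76}. Electrodynamics is different. In the usual gauges the coupling of a moving charge to soft photons does not die out, and the corrections to the Dirac field fail to be operators in the space of incoming particles.

The rigorous all-order results therefore concern weaker notions of existence. The adiabatic limit exists for Wightman and Green functions \cite{bs75,duc18}. It has also been studied for generalized operators of white noise calculus \cite{waw22}. On the level of operators, Duch \cite{duc19} has used a Dollard modification to construct the scattering matrix up to the second order, and gauge invariant fields up to the first. Other approaches dress the charge in a velocity dependent way, see \cite{blm00} and the model studied in \cite{ms16}.

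Herdegen \cite{her23} has proposed to keep the asymptotic condition unmodified. He uses an extended algebra of the free electromagnetic field \cite{her98} and the almost radial gauge \cite{her22}, which is motivated by his results on the classical Dirac equation \cite{her21}. Theorems 1 and 3 of \cite{her23} state that the first order field $\psi^{(1)}$ is an operator on a dense domain, and that its average at past time scale $\La$, tuned to any mass $\bar m$, tends strongly to zero as $\La\to\infty$. No rate is given, and higher orders are the subject of a conjecture (Sections 2, 8 and 10 there). We know of no later result in this framework beyond the first order; see also the review \cite{her24}.

The field of order $e^n$ has two parts. The first, denoted here by $\psi^{[n]}$, is the Wick-ordered term of degree $n$ in the incoming potential. The second consists of the graphs with internal photon lines. It depends on a renormalization, which \cite{her23} does not provide, and on a retarded photon propagator, for which \cite{her23} makes a tentative proposal. We prove the conjecture for the first part, for all $n$ and with explicit rates (Theorem \ref{main}). We show that the exponents are optimal (Theorem \ref{sharp}). For the second part we show that the proposed propagator makes the average diverge for every $\bar m>3m$ (Theorem \ref{false}). The behavior of the second part at $\bar m=m$ is not decided here.

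The article is arranged as follows. Section \ref{ideas} describes the method informally. Section \ref{free} recalls the incoming fields, and Section \ref{inter} defines $\psi^{[n]}$ with an adiabatic cutoff. The three theorems are proved in Sections \ref{asd}, \ref{opt} and \ref{second}, and discussed in Section \ref{diss}. The Appendix contains two non-stationary phase estimates.

\section{Main ideas}\label{ideas}

The perturbation series of \cite{her23} is generated by the equations
\begin{equation}\label{YF}
 \psi=\psi^\inc-eS^\ret*(\fsl A\psi)\,,\qquad
 A_a(x)=A^\inc_a(x)+4\pi\int\Dc^\ret_{ab}(x,y)j^b(y)\,dy\,,
\end{equation}
where $j^b=e\bar\psi\ga^b\psi$ and $(m-i\fsl\p)S^\ret=\delta$. The term $\psi^{[n]}$ is a single fermion line with $n$ photons attached. We split each propagator into pieces of a definite duration and use three observations.
\begin{itemize}[itemsep=0pt,leftmargin=24pt]
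\item[(i)] A massive particle is slower than light, so the early vertices lie well inside the past light cone. There only very soft photons can be absorbed.
\item[(ii)] Emission changes the fermion momentum monotonically. Hence the photons emitted between two propagators of duration $\tau$ have energy of order $1/\tau$, and each scale contributes $O(1)$. The exception is a passage between the two sheets of the mass shell, which describes pair annihilation. It happens at most once, and it is suppressed by the spreading of the electron wave packet.
\item[(iii)] The gauge condition, used at the earliest vertex only, gives one inverse power of the largest scale. This makes the sum over all scales converge.
\end{itemize}
Step (ii) is a form of the usual soft photon power counting \cite{yfs61}, carried out with an estimate of Kato's smoothing type \cite{kat66}. Step (iii) implements Herdegen's idea on the role of $x\cdot A(x)$. It uses the Gordon identity as a normal form \cite{sha85}, and Lorentz boosts as in the vector field method \cite{kla85}.

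We now fix the notation. The mass hyperboloid is $H_m$, with the measure $d\mu_m(q)=m\,d^3\qq/q^0$, and $E_\pp=\sqrt{m^2+\pp^2}$. Null vectors are scaled to $l=(1,\lb)$, and $d^2l$ is the solid angle. For $k=\w l$, $\w>0$, we put $d\nu(k)=\w\,d\w\,d^2l$. For a column spinor $\chi$ and a row spinor $\phi$ we write
\[
 \hat\chi(p)=\frac1{2\pi}\int e^{ip\cdot x}\chi(x)\,dx\,,\qquad
 \check\phi(p)=\int e^{-ip\cdot x}\phi(x)\,dx\,,\qquad
 \psi(\chi)=\int\bar\chi\psi\,dx\,.
\]
The function $y\mapsto\int\phi(x)S(x-y)\,dx$ is denoted by $\phi S$. Its transform is $\check\phi(p)$ times the multiplier $S(p)=\int e^{ip\cdot x}S(x)\,dx$. Functions may take values in Hilbert spaces, and their products are then tensor products. The norm of a value is $|\cdot|$, the norm in $L^2(\mR^4)$ or in the Fock space is $\|\cdot\|$, and $\langle x\rangle=1+|x|$. We fix an even function $\vt\in C_c^\infty(-2,2)$ equal to $1$ on $[-1,1]$. The exponent $N$ is always arbitrarily large.

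\section{Incoming fields and almost radial gauge}\label{free}

The definitions in this section are those of \cite{her23}, Sections 3, 4 and Appendix B.

\subsection{Representation space}

The Dirac field acts in its Fock space $\Fc_D$,
\[
 \psi^\inc(x)=(2\pi)^{-\frac32}\sum_\pm\int e^{\mp iq\cdot x}c_\pm(q)\,d\mu_m(q)\,,\qquad
 c_\pm(q)=P(\pm q)c_\pm(q)\,,
\]
where $P(r)=(m+\fsl r)/2m$. Here $c_+$ annihilates an electron and $c_-$ creates a positron.

A \emph{profile} is a function $v(\w,l)$, $\w\in\mR$, whose values are complex vectors orthogonal to $l$, taken modulo $l$. For fixed $\w$ it is a tangent field on the sphere. Let $\Hc_\reg$ be the space $L^2(d\nu)$ of profiles restricted to $\w>0$. Let $\Hc_\ir$ be the $L^2$ closure of the space $\mathcal C$ of smooth gradient fields on the sphere. The orthogonal projection $P_\ir$ onto $\Hc_\ir$ preserves smoothness. The electromagnetic field acts in the Fock space $\Fc_R$ over $\Hc_\ir\oplus\Hc_\reg$.

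We put $\Fc=\Fc_D\otimes\Fc_R$ and denote by $\Omega$ the vector without excitations. The domain $\Fc^S$ consists of the finite excitation vectors whose wave functions are smooth (up to $\w=0$) and decrease rapidly with all derivatives.

The representation depends on a Schwartz function $\tilde h(\w,l)=\ov{\tilde h(-\w,l)}$ with $\tilde h(0,l)=1$, and on a real operator $B$ in $\Hc_\ir$ such that
\begin{equation}\label{B}
 B>0\,,\qquad \operatorname{Tr}B<\infty\,,\qquad B^{\frac12}\mathcal C=\mathcal C\,.
\end{equation}
For a profile $v$ put $v_h=i\w^{-1}[v-v(0,\cdot)\tilde h]$ and
\begin{equation}\label{T}
 Tv=\Big(\tfrac12B^{-\frac12}P_\ir v(0,\cdot)-iB^{\frac12}P_\ir\int_\mR\ov{\tilde h}\,v_h\,d\w\,,\ \ v_h|_{\w>0}\Big)\in\Hc_\ir\oplus\Hc_\reg\,.
\end{equation}

\subsection{Potential}

Let $\rho$ be a real Schwartz function with $\int\rho=1$. With principal value integrals, put
\[
 \zeta(s,l)=\int\frac{\rho(z)\,dz}{s-z\cdot l}\,,\quad
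 \eta(s,l)=\int\frac{z\rho(z)\,dz}{s-z\cdot l}\,,\quad
 \kappa(x,l)=x\,\zeta(x\cdot l,l)-\eta(x\cdot l,l)\,.
\]
The functions $\zeta$ and $\eta$ are Hilbert transforms of Schwartz functions of $s$ which depend smoothly on $l$. Thus they are bounded with all derivatives, and for $|s|\geq1$
\begin{equation}\label{zeta}
 |\p_s^k\p_l^\al(\zeta-s^{-1})|\leq\con\,|s|^{-2-k}\,,\qquad
 |\p_s^k\p_l^\al\eta|\leq\con\,|s|^{-1-k}\,.
\end{equation}
The almost radial potential is $A^\inc(K)=a^*(Tv_K)+a(Tv_{\bar K})$, with $v_K=\int K^a\Ac_a\,dx$ and
\begin{equation}\label{mode}
 \Ac_a(x;\w,l)_b=\frac{e^{i\w x\cdot l}}{2\pi}\big[\p_a\kappa_b-i\w(g_{ab}-l_a\kappa_b)\big]\,.
\end{equation}
The field $v_K(0,\cdot)$ is a gradient, so the first projection in \eqref{T} does not change it.

A created photon thus contributes the map $T$. The annihilation of an excitation with wave function $f$ contributes the functional $T_fv=(Tv^\dagger,f)$, where $v^\dagger(\w,l)=\ov{v(-\w,l)}$. We write $\Tc$ for either map. There is an integer $M$, depending only on $B$, such that the following holds.
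\begin{itemize}[itemsep=0pt,leftmargin=30pt]
\item[(T1)] With $\w_-=\max(0,-\w)$,
\[
 |\Tc v|^2\leq\con\sum_{|\al|\leq M}\int|\p^\al_{\w,l}v|^2(1+\w_-)^{-N}d\w\,d^2l\,.
\]
\item[(T2)] If $v=0$ for $|\w|\geq2\si$, where $\si\leq1$, then
\[
 |\Tc v|\leq\con\big[\log(2/\si)\,\|v(0,\cdot)\|_{C^M}+\si\sup|\p_\w v|\big]\,.
\]
\item[(T3)] If $v=0$ near $\w=0$, the $\Hc_\reg$ component of $Tv$ is $iv/\w$. The $\Hc_\ir$ component and $T_fv$ are bounded linear images of $L^2$ functions $l\mapsto\int w(\w,l)v(\w,l)\,d\w/\w$, where $w$ is bounded with all $\w$-derivatives for $\w\neq0$.
\end{itemize}
Indeed, $B^{-\frac12}P_\ir$ is closed, and by \eqref{B} it is defined on the Fr\'echet space of smooth fields. By the closed graph theorem it is bounded by a $C^k$ norm. The remaining parts of $\Tc v$ are bounded by the $L^2(d\nu)$ norm of $v_h$ and by $\w$-integrals of $v_h$ with rapidly decreasing weights. Sobolev embedding now gives (T1). For (T2), use $|v_h|\leq\sup|\p_\w v|+\con|v(0,\cdot)|$ for $|\w|\leq2\si$, and $|v_h|=|v(0,\cdot)\tilde h/\w|$ elsewhere. Property (T3) is read off from \eqref{T}.

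\section{Interacting field with adiabatic cutoff}\label{inter}

Let $g\in C_c^\infty(\mR^4)$ be equal to $1$ near the origin. For $n\geq1$ and $R\geq1$ put
\begin{equation}\label{psiR}
 \psi^{[n]}_R(\chi)=(-e)^n\!\int\bar\chi(x_0)
 :\!\prod_{j=1}^n\Big[S^\ret(x_{j-1}-x_j)\,g\Big(\frac{x_j}R\Big)\fsl A^\inc(x_j)\Big]\!:
 \psi^\inc(x_n)\,dx_0\cdots dx_n\,.
\end{equation}
The colons denote normal ordering in $\Fc_R$.

The asymptotic average of \cite{her23}, Section 7, is defined for $\hat\chi$ supported in $p^2\geq\mu_0^2$, with some $\mu_0>0$. It depends on $\bar m\in\mR$, on $\La\geq1$ and on $d\in C_c^\infty(0,\infty)$ with $\int d=1$. Up to a constant factor it is $\psi(\chi_\La)$, where $\ov{\hat\chi_\La}=G_\La\ov{\hat\chi}$ and
\begin{equation}\label{G}
 G_\La(p)=\Big(\frac{|\bar m|}\mu\Big)^{\frac32}\int e^{\pm is\La(\mu-\bar m)}Z_\pm(s\La\mu)\,d(s)\,ds\,,
 \quad\mu=\sqrt{p^2}\,,\quad\pm=\sgn p^0\,.
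\end{equation}
Here $Z_\pm$ is a Hankel function divided by its leading asymptotic term, so that $\p^k(Z_\pm(z)-1)=O(z^{-1-k})$ at infinity. Integration by parts in $s$ gives
\begin{equation}\label{Gest}
 |\p_\mu^kG_\La|\leq\con\,\La^k(1+\La|\mu-\bar m|)^{-N}\,,\qquad\mu\geq\mu_0\,.
\end{equation}
On the mass shell $G_\La\to1$ if $\bar m=m$, and $G_\La\to0$ otherwise. To treat existence and asymptotics together, we also admit the \emph{unaveraged case}, in which $\La=1$, $G_\La=1$, and $\chi$ is any Schwartz function.

We now make \eqref{psiR} precise. By the kernel theorem, each $\Phi\in\Fc^S$ is a series $\sum c_i\Phi_i$ with $\sum|c_i|<\infty$, where the $\Phi_i$ are (anti)symmetrized products of a bounded number of one-particle functions from a bounded set. All our constants will be uniform on such sets, so we may assume that $\Phi$ is a product. Then $\psi_R^{[n]}(\chi_\La)\Phi$ is a finite sum of bounded linear images of the following tensors $\Mc$, which we call \emph{chains}.

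Form the kernel $\Kc(\w_1,l_1,\dots,\w_n,l_n;r)$ by replacing in \eqref{psiR} the function $\chi$ by $\chi_\La$, each $A^\inc_a(x_j)$ by $\Ac_a(x_j;\w_j,l_j)$, and $\psi^\inc(x_n)$ by $e^{-ir\cdot x_n}$. Apply a map $\Tc_j$ in each pair $(\w_j,l_j)$. Finally, terminate the fermion line in one of two ways:
\begin{equation}\label{end}
 (-)\quad\psi_0(x)=e^{iq\cdot x}P(-q)\,,\qquad\qquad
 (+)\quad\psi_0(x)=\int e^{-iq\cdot x}f(q)\,d\mu_m(q)\,.
\end{equation}
In the first case $q$ is the momentum of the created positron, and it is integrated over in the norm. In the second, $f=P(q)f$ is the Schwartz wave function of the annihilated electron. In both cases $\psi_0$ solves the free Dirac equation, and
\begin{equation}\label{endest}
 \Big|\int\phi\,\psi_0\,dx\Big|^2\leq\con\int_{H_m}|\check\phi(\pm q)|^2\,d^3\qq\,.
\end{equation}

For $\tau=1,2,4,\dots$ put $S_\tau(x)=\theta_\tau(x^0)S^\ret(x)$, where $\theta_1=\vt$, and $\theta_\tau(t)=\vt(t/\tau)-\vt(2t/\tau)$ for $\tau\geq2$. Then $S^\ret=\sum S_\tau$. Let $\Kc_\bt$ and $\Mc_\bt$ be obtained by using $S_{\tau_j}$ as the $j$-th propagator, and denote
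\[
 \la_j=\max(\La,\tau_1,\dots,\tau_j)\,,\qquad L=\la_n\,.
\]
We allow $R=\infty$, which means $g=1$.

\begin{lem}\label{uv}
The chain $\Mc_\bt$ is well defined for $1\leq R\leq\infty$, and is continuous at $R=\infty$. Uniformly in $R$, one has $|\Mc_\bt|\leq\con\,L^C$. For $Q\geq1$, multiplying the kernel by $\prod_j\vt(\w_j/Q)$ and $\hat\chi$ by $\vt(|p|/Q)$ changes $\Mc_\bt$ by at most $\con\,L^CQ^{-N}$, with $C$ independent of $N$. For $R<\infty$ one has $\Mc=\sum_\bt\Mc_\bt$.
\end{lem}
\begin{proof}
Use the variables $x_0$ and $y_j=x_{j-1}-x_j$. The distribution $S_\tau(y)$ has a fixed finite order, is supported in $|y|\leq3\tau$, and has a bound polynomial in $\tau$. By \eqref{Gest}, $|\p^\al\chi_\La|\leq\con\,\La^k\langle x\rangle^{-k}$ for all $\al$ and $k$. Moreover, $|\p_x^\al\p_l^\beta\kappa|\leq\con\langle x\rangle^{1+|\beta|}$. The exponentials depend on $x_0^0$ through $\exp[i(\sum\w_j-r^0)x_0^0]$. Integration by parts in $x_0^0$ gives, for $|\al|\leq nM$ and $r\in\pm H_m$,
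\[
 |\p^\al_{\w,l}\Kc_\bt|\leq\con\,L^C\Big(1+|r^0|+\sum|\w_j|\Big)^C\Big(1+\Big|r^0-\sum\w_j\Big|\Big)^{-N}\,,
\]
with $C$ independent of $N$. Next,
\[
 |r^0|+\sum|\w_j|\leq\Big|r^0-\sum\w_j\Big|+2\sum(\w_j)_-+2\max(r^0,0)\,.
\]
The variables $(\w_j)_-$ are damped by (T1), which is a bound between Hilbert norms and so passes to tensor products. Positive $r^0$ is damped by the electron wave function. The integrand in the resulting bound on $|\Mc_\bt|$ therefore decreases rapidly in all frequencies. The constants are controlled by Schwartz seminorms of $\chi$. This proves both estimates, and continuity follows by dominated convergence.

For $R<\infty$ only $\tau_2,\dots,\tau_n\leq\con\,R$ occur. If $\tau_1\gg R$, then $|x_0|\geq\tau_1/4$, which gives an additional factor $\tau_1^{-N}$ at fixed $\La$. Hence $\sum\Kc_\bt$ converges in the norms just used.
\end{proof}

\section{Adiabatic limit and IN-asymptotics of the Dirac field}\label{asd}

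The following theorem assumes only \eqref{B} and $\int\rho=1$. The two further conditions imposed on $B$ in \cite{her23}, and the vanishing of the moments of $\rho$, are not needed.

\begin{thm}\label{main}
Let $n\geq1$ and $\Phi\in\Fc^S$.
\begin{itemize}[itemsep=0pt]
\item[(i)] For each Schwartz function $\chi$ the limit $\psi^{[n]}(\chi)\Phi=\lim_{R\to\infty}\psi_R^{[n]}(\chi)\Phi$ exists in the norm of $\Fc$. It does not depend on $g$, and is a tempered distribution in $\bar\chi$.
\item[(ii)] If $\hat\chi$ is supported in $p^2\geq\mu_0^2>0$, then for each $\delta>0$ and all $\La\geq1$
\[
 \|\psi^{[n]}(\chi_\La)\Phi\|\leq\con
 \begin{cases}\La^{-1+\delta}\,,&\bar m=m\,,\\ \La^{-\frac12+\delta}\,,&\bar m\neq m\,.\end{cases}
\]
The same bound holds for $\psi_R^{[n]}$, uniformly in $R$.
\end{itemize}
\end{thm}

Put $\La_*=\La$ if $\bar m\neq m$, and $\La_*=1$ if $\bar m=m$ and in the unaveraged case. We shall prove that for every $\delta>0$, uniformly in $R$,
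\begin{equation}\label{key}
 |\Mc_\bt|\leq\con\,\La_*^{\frac12}L^{-1+\delta}\,.
\end{equation}
There are $(k+1)^n$ sequences $\bt$ with $\max\tau_j\leq2^k$, so \eqref{key} is summable over $\bt$. Lemma \ref{uv} and dominated convergence then give the limit in (i), and the Banach--Steinhaus theorem gives its continuity in $\chi$. Summation of \eqref{key} gives (ii).

In the rest of the section $Q=L^{\delta'}$, with $\delta'>0$ small. By Lemma \ref{uv} we may assume that $L$ is large. We write $X\ls Y$ for $X\leq\con\,Q^CY$ with $C$ independent of $\delta'$. It thus suffices to show that $|\Mc_\bt|\ls\La_*^{1/2}/L$. A quantity is \emph{negligible} if it is $O(L^{-N})$ for every $N$. The number $C_0\geq12$ is fixed in the proof of Lemma \ref{red}, independently of $\delta'$, and we take $\delta'<1/C_0$.

\subsection{Localization}

We first describe a class of chains which is stable under the operations to be performed. Consider lengths $\tau_1,\dots,\tau_n\geq1$, signs $\vep_1,\dots,\vep_n$, and scales
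\[
 \la_1\geq\tau_1\,,\qquad\la_1>Q^{C_0}\,,\qquad\la_j=\max(\la_1,\tau_2,\dots,\tau_j)\,,\qquad\la_n=L\,.
\]
Define
\begin{align*}
 \Sigma_j&=\{p:\ |p|\leq2Q^2,\ |p^0-\vep_jE_\pp|\leq2Q^3/\tau_j\}\,,\\
 \Oc_j&=\{x:\ -x^0-|\xx|\geq Q^{-6}\la_j,\ |x|\leq Q^4\la_j\}\,.
\end{align*}
\begin{itemize}[itemsep=0pt,leftmargin=18pt]
\item A \emph{source} is a Hilbert space valued row spinor $\phi_1$ with $\check\phi_1$ supported in $\Sigma_1$ and $\|\phi_1\|\ls\tau_1\la_1^{-1/2}$, and with each $\|\langle x\rangle^k\phi_1\|$ polynomially bounded in $L$.
\item A \emph{line} $S_j$, $j\geq2$, is a smooth matrix multiplier supported in $\Sigma_j$ such that, in the coordinates $\pp$ and $s=p^0-\vep_jE_\pp$, one has $|\p_s^k\p_\pp^\al S_j|\ls\tau_j^{1+k}$ for each $k$, $\al$.
\item A \emph{symbol} of scale $\la_j$ is a function $b$ supported in $\Oc_j$, with
\[
 |\p^\al b|\leq\con_\al\,Q^C(Q^7/\la_j)^{|\al|}
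\]
and $C$ independent of $\al$. Its values may be matrices with entries in a Hilbert space.
\item A \emph{vertex} is either \emph{soft}, $A_j(x)=\la_j^{-1}b(x)$, or \emph{hard}, $A_j(x)=e^{ik\cdot x}b(x,k)$. In both cases $b$ is a symbol of scale $\la_j$. A hard vertex is regarded as a function of $x$ with values in $L^2(d\nu(k))$. Its symbol bounds are uniform in $k$, and $b=0$ for $\w>2Q$.
\end{itemize}
An \emph{admissible chain} is
\begin{equation}\label{chain}
 \Mc=\int\phi_nA_n\psi_0\,dx\,,\qquad\phi_{j+1}=(\phi_jA_j)S_{j+1}\,.
\end{equation}

Let $N_i=x^0\p_i+x^i\p_0$, $i=1,2,3$. These operators act as boosts on Fourier transforms as well, so they obey the Leibniz rule both for $\phi A$ and for $\phi S$. In the coordinates $(s,\pp)$ a boost is $p^0\p/\p p^i-\vep_j(p^i/E_\pp)\,s\,\p_s$. Hence $N_i$ maps lines to lines.

\begin{lem}\label{red}
Up to a negligible error, $\Mc_\bt$ is a sum of a bounded number of admissible chains, of order between $1$ and $n$, with the same $L$ and with $\la_1/\tau_1\leq\La_*$. These chains have two further properties.
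\begin{itemize}[itemsep=0pt]
\item[(a)] $N_i\phi_1$ and $\tau_1\phi_1(m-\fsl p)$ are sources, and $\tau_jS_j(p)(m-\fsl p)$ are lines.
\item[(b)] The last vertex has the form $\ga^aA_a$, where the $A_a$ and $x\cdot A$ are vertices of the same kind, scalar in the spinor indices.
\end{itemize}
\end{lem}
\begin{proof}
\emph{Momenta.} Insert the cutoffs of Lemma \ref{uv}. The $j$-th potential becomes the smooth function $g(x/R)\Tc_j[\vt(\w/Q)\Ac(x)]$. By (T1), its derivatives of order $|\al|$ are bounded by $\con\,Q^{C+|\al|}\langle x\rangle^C$, with $C$ independent of $\al$.

Consider the norms $\|\phi\|_k=\|\langle x\rangle^k\phi\|$. We have $\|\chi_\La\|_k\leq\con\,\La^k$. The map $\phi\mapsto\phi S_\tau$ has norm at most $\con\,\tau^{k+1}$, and \eqref{endest} is bounded by $\con\|\phi\|_1^2$. Thus every factor has a bound polynomial in $L$. A change of one factor which is negligible in the corresponding norms therefore changes the chain negligibly. This principle applies also to admissible chains, and we use it without further comment.

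Each partial chain $\phi$ satisfies $\|\p^\al\phi\|_k\leq\con\,L^{C_k}Q^{|\al|}$. We may therefore multiply all propagators by $\vt(|p|/Q^2)$.

\emph{Positions.} Let $\Gamma$ be the convex cone $|\xx|\leq-(1-Q^{-5})x^0$. It is shown in the Appendix that $\bar\chi_\La(x)$, and the cut off kernel $S_\tau(-x)$, are negligible outside the $Q^C$-neighborhoods of the respective sets
\begin{equation}\label{sets}
 \{x\in\Gamma:\ c\La\leq|x^0|\leq Q^2\La\}\,,\qquad\{x\in\Gamma:\ \tau/2\leq|x^0|\leq2\tau\}\,.
\end{equation}
Adding such vectors, we find that $x_j$ may be confined to a distance $\con\,Q^C$ from
$\{x\in\Gamma:c\la_j\leq|x^0|\leq Q^3\la_j\}$. On this set $-x^0-|\xx|\geq cQ^{-5}\la_j$. We fix $C_0\geq\max(12,C+7)$. Whenever $\la_j>Q^{C_0}$, we may then multiply the $j$-th potential by a cutoff function which is a symbol of scale $\la_j$.

\emph{Vertices.} Let $\la=\la_j>Q^{C_0}$. On $\Oc_j$ we have $|x\cdot l|\geq Q^{-6}\la$ for all $l$. Also $|\p^\al[g(x/R)]|\leq\con|x|^{-|\al|}$ uniformly in $R$. By \eqref{zeta}, both $\kappa$ and $\la(\kappa-x/x\cdot l)$, as well as each of their $l$-derivatives, obey the symbol bounds on $\Oc_j$. With the position cutoffs included, \eqref{mode} thus has the form
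\begin{equation}\label{form}
 e^{i\w x\cdot l}\big[\w\,b_1(x,l)+\la^{-1}b_2(x,l)\big]\,,
\end{equation}
where $b_1$, $b_2$ and their $l$-derivatives are symbols. The contraction
\[
 x^a\Ac_a=\frac{e^{i\w x\cdot l}}{2\pi}\big[x\cdot\p\kappa-i\w(x-x\cdot l\,\kappa)\big]
\]
vanishes for $\kappa=x/x\cdot l$. It therefore has the form \eqref{form} too, and the following argument applies to it as well, which gives (b).

Split \eqref{form} by means of $\vt(\w/\si)$ and $1-\vt(\w/\si)$, with $\si=Q^7/\la$. For the first part $\|v(0,\cdot)\|_{C^M}\ls\la^{-1}$ and $|\p_\w v|\ls1$, and each $x$-derivative costs a factor $\con\,Q^7/\la$. By (T2) this part gives a soft vertex. To the second part we apply (T3). In the $\w$-integrals each integration by parts gains $(\si|x\cdot l|)^{-1}\leq Q^{-1}$, so they are negligible. Only the $\Hc_\reg$ component of a created photon remains, and this is a hard vertex.

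\emph{Lines.} Let $\Pi_\pm(\pp)$ be the spectral projections of the free Dirac Hamiltonian $H$. For $x^0>0$ the function $S^\ret$ is the kernel of $ie^{-ix^0H}\ga^0$, so
\[
 S_\tau(p)=i\sum_\pm\tau\beta\big(\tau(p^0\mp E_\pp)\big)\Pi_\pm(\pp)\ga^0\,.
\]
For $\tau\geq2$, $\beta$ is a fixed Schwartz function. For $\tau=1$ it is bounded with all derivatives. We treat the two signs separately and insert $\vt(\tau s/Q^3)$. For $\tau\geq2$ this is a negligible change, and for $\tau=1$ it is no change, as $|p|\leq2Q^2$. The result is a line. The identity $\Pi_\pm\ga^0(m-\fsl p)=-s\Pi_\pm$ gives (a) for lines.

\emph{Source.} There are three cases.

If $\La\leq Q^{C_0}$, let $j$ be the first index with $\la_j>Q^{C_0}$. It exists, and $\tau_j=\la_j$. The part $\phi_0$ of the chain which precedes the $j$-th propagator has $\|\phi_0\|_k\ls1$, so $|\check\phi_0|+|\p\check\phi_0|\ls1$. We take $\phi_0S_j$ as the source, and renumber so that $j$ becomes $1$.

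If $\La>Q^{C_0}$, we split $\hat\chi$ according to the sign of $p^0$. By \eqref{Gest} we may insert the factor $\vt(\La(\mu-\bar m)/Q)$. This factor and $G_\La$ are annihilated by boosts. The source is $\bar\chi_\La S_1$. If $\bar m=m$, its transform is supported in $|p^0\mp E_\pp|\leq2Q^3/\la_1$ for one of the signs. We call this sign $\vep_1$, and redefine $\tau_1$ to be $\la_1$.

If $\La>Q^{C_0}$ and $\bar m\neq m$, then $|p^0\mp E_\pp|\geq c/Q$ on the support. The source vanishes unless $\tau_1\leq\con\,Q^4$. Thus $\la_1=\La$, and we redefine $\tau_1$ to be $1$.

In each case the transforms of $\phi_1$, $N_i\phi_1$ and $\tau_1\phi_1(m-\fsl p)$ are pointwise $\ls\tau_1$, and are supported in a subset of $\Sigma_1$ of volume $\ls1/\la_1$. So all three are sources.
\end{proof}

\subsection{Kinematics}

A symbol of scale $\la$ has a representation $b(x,k)=\int e^{i\xi\cdot x}\,\tilde b(\xi,k)\,d\xi$ with
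\begin{equation}\label{wiener}
 |\tilde b(\xi,k)|\leq\con\,Q^C\la^4(1+\la|\xi|/Q^7)^{-N}\,,\qquad
 \int\sup_k|\tilde b(\xi,k)|\,d\xi\ls1\,.
\end{equation}
To \emph{truncate} a vertex means to multiply $\tilde b$ by $\vt(\la|\xi|/Q^8)$. This is a negligible change.

We count the source as line $1$. We count $\psi_0$ as line $n+1$, with $\tau_{n+1}=\infty$ and the sign $\vep_{n+1}$ given in \eqref{end}. Vertex $j$ thus lies between the lines $j$ and $j+1$. A line is \emph{long} if $\tau_j>Q^{C_0}$, and \emph{short} otherwise. We distinguish two types of chains, and assign frequencies $\si_j$ to their vertices.
\begin{itemize}[itemsep=0pt,leftmargin=26pt]
\item[(A)] All long lines have the same sign. We put $\si_j^{-1}=\max(\tau_1,\dots,\tau_j)$.
\item[(B)] There are consecutive long lines $i_-<i_+$ such that the long lines $j\leq i_-$ are negative and the long lines $j\geq i_+$ are positive. At least two of the vertices $i_-\leq j<i_+$ are hard. We choose a longest line $i_*$ among $1,\dots,i_-$, and put
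\[
 \si_j^{-1}=\begin{cases}
 \tau_j\,,&j<i_*\,,\\
 \tau_{j+1}\,,&i_*\leq j<i_-\,,\\
 1\,,&i_-\leq j<i_+\,,\\
 \max(\tau_{i_+},\dots,\tau_j)\,,&j\geq i_+\,.
 \end{cases}
\]
\end{itemize}
In both cases $\la_j^{-1}\leq\si_j\leq1$. A chain of type (A) or (B) is \emph{reduced} if each hard vertex is supported in $\w_j\leq Q^C\si_j$, for a fixed $C$.

\begin{lem}\label{kin}
An admissible chain which is of neither type is negligible. A chain of type (A) or (B) changes negligibly when its hard vertices are restricted to $\w_j\leq Q^C\si_j$, with $C$ large enough.
\end{lem}
\begin{proof}
Truncate all vertices and write \eqref{chain} in momentum space. The momenta of the lines satisfy $r_j\in\Sigma_j$, $r_{n+1}\in\vep_{n+1}H_m$ and $r_{j+1}=r_j+k_j+\xi_j$, where $k_j=0$ for a soft vertex. In particular all $|r_j|\leq3Q^2$. For $i<i'$ we have
\begin{equation}\label{cons}
 r_{i'}-r_i=K+O(Q^8/\la_i)\,,\qquad K=k_i+\dots+k_{i'-1}\,,\qquad K^0\geq|\mathbf K|\,.
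\end{equation}
Suppose that both lines are long. If $\vep_i=+$ and $\vep_{i'}=-$, then $K^0\leq-2m+O(Q^{-4})$, which is impossible. If $\vep_i=-$ and $\vep_{i'}=+$, then $K=p+q+O(Q^{-4})$, with $p,q\in H_m$ of size $O(Q^2)$. Since $p^0-|\pp|\geq cQ^{-2}$, the vector $K$ is timelike, so it contains at least two photon momenta. This proves the first claim.

Now let $\vep_i=\vep_{i'}$ and $w=1/\min(\tau_i,\tau_{i'})$. For $|\pp|\leq3Q^2$ we have $|\nabla E_\pp|\leq1-cQ^{-4}$. Since $\la_i\geq\tau_i$, relation \eqref{cons} gives
\[
 K^0\leq(1-cQ^{-4})K^0+\con\,Q^8w\,.
\]
Hence $\w_j\ls w$ for $i\leq j<i'$. If one of the two lines is short, this bound holds for any signs, as $\w_j\leq2Q$. In case (A) we apply it to the pairs $(i,n+1)$, $i\leq j$. In case (B) we apply it to $(j,i_*)$ for $j<i_*$, to $(i_*,j+1)$ for $i_*\leq j<i_-$, and to $(i,n+1)$ for $i_+\leq i\leq j$. The restriction therefore does not change the truncated chain. Finally we undo the truncation.
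\end{proof}

\subsection{Power counting}

\begin{lem}\label{power}
Let $\Theta=(\tau_1/\la_1)^{\frac12}$. A reduced chain satisfies
\[
 |\Mc|\ls\Theta\,\tau_n\si_n\quad\text{in case (A)}\,,\qquad
 |\Mc|\ls\la_{i_-}^{-1}\prod_{j=i_+}^n\tau_j\si_j\quad\text{in case (B)}\,.
\]
\end{lem}
\begin{proof}
Introduce the seminorm
\[
 \|\phi\|_X^2=\sup_{s\in\mR,\,\pm}\ \int_{|\pp|\leq3Q^2}|\check\phi(s\pm E_\pp,\pp)|^2\,d^3\pp\,.
\]
We claim that each vertex, truncated or not, satisfies
\begin{equation}\label{V}
 \|\phi A_j\|\ls\si_j\|\phi\|\,,\qquad\|\phi A_j\|_X\ls\si_j^{\frac12}\|\phi\|\,.
\end{equation}
The first bound follows from $|A_j(x)|\ls\si_j$, which holds because $\la_j^{-1}\leq\si_j$ and $\nu\{\w\leq\si\}=2\pi\si^2$. For a soft vertex the second follows from
\[
 \|\phi A_j\|_X\leq\con\|\phi A_j\|_{L^1_tL^2_\xx}\leq\con\|A_j\|_{L^2_tL^\infty_\xx}\|\phi\|\ls\la_j^{-\frac12}\|\phi\|\,.
\]
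For a hard vertex, \eqref{wiener} and Minkowski's inequality reduce it to the bound
\[
 \int_{|\pp|\leq3Q^2}\int_{\w\leq Q^C\si_j}\big|\check\phi\big((s\pm E_\pp,\pp)-\w l-\xi\big)\big|^2\,\w\,d\w\,d^2l\,d^3\pp\ls\si_j\|\phi\|^2\,.
\]
For fixed $l$ the map $(\pp,\w)\mapsto(\pm E_\pp,\pp)-\w l$ is injective, because distinct points of one sheet are spacelike separated. Its Jacobian is $|1\mp\lb\cdot\nabla E_\pp|\geq cQ^{-4}$. The bound thus follows from Plancherel's theorem.

For a line we have $\|\phi S_j\|\ls\tau_j\|\phi\|$. Also, the part of $\phi S_j$ with momenta in $|p^0\mp E_\pp|\leq w$ has norm $\ls\tau_jw^{1/2}\|\phi\|_X$. With \eqref{V} this gives
\begin{equation}\label{step}
 \|\phi_{j+1}\|\ls(\tau_{j+1}\si_j)^{\frac12}\|\phi_j\|\,,\qquad\|\phi_1\|\ls\Theta\tau_1^{\frac12}\,.
\end{equation}

\emph{Case (A).} Since $\si_j\leq1/\tau_j$, induction gives $\|\phi_j\|\ls\Theta\tau_j^{1/2}$ and $\|\phi_jA_j\|_X\ls\Theta$. Truncate the last vertex. Then only the momenta of $\phi_n$ at a distance $\ls\si_n$ from $\vep_{n+1}H_m$ contribute to $\Mc$. This part of $\phi_n$ has norm $\ls\Theta\tau_n\si_n^{1/2}$. (For $n=1$ this is the bound on the source, as $\si_1=1/\tau_1$.) The claim follows from \eqref{endest} and the second bound in \eqref{V}.

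\emph{Case (B).} Write $\la=\la_{i_-}$. The same induction gives $\|\phi_{i_*}\|\ls\tau_{i_*}^{1/2}\leq\la^{1/2}$. For $i_*\leq j<i_-$ we have $\tau_{j+1}\si_j=1$, so $\|\phi_{i_-}\|\ls\la^{1/2}$ by \eqref{step}. Without changing $\Mc$, we replace $\phi_{i_-}$ by its restriction $\phi$ to $\Oc_{i_-}$.

Now truncate the vertices $j\geq i_-$ and expand their symbols in plane waves. Write the short lines $i_-<j<i_+$ as $S_j(p)=\int e^{ip\cdot y_j}S_j(y_j)\,dy_j$, where $\int\langle y\rangle^2|S_j(y)|\,dy\ls1$. Put $y=\sum y_j$ and $\Xi_j=\sum_{i\geq j}(k_i+\xi_i)$. Fix the spinor indices and all $\xi_j$, $y_j$, $k_j$. We set aside a phase, the factors $\tilde b_j$ and $S_j(y_j)$, and a factor $\la_j^{-1}$ for each soft vertex. What remains is
\begin{equation}\label{cross}
 \int e^{i\Xi_{i_-}\cdot x}\phi(x)u(x-y)\,dx\,,\qquad
 u(x)=\int e^{-iq\cdot x}\prod_{j=i_+}^nS_j(q-\Xi_j)\,f(q)\,d\mu_m(q)\,.
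\end{equation}

For $j\geq i_+$ the frequencies $\si_j$ do not increase with $j$, so $|\Xi_j|\ls\si_j\leq1/\tau_j$. If such a line is long, its variable $s$ equals $E_\qq-\Xi_j^0-E_{\qq-\boldsymbol\Xi_j}$, and all $\qq$-derivatives of $s$ are $O(|\Xi_j|)$. Hence each $\qq$-derivative of $S_j(q-\Xi_j)$ is $\ls\tau_j$. For short lines this is immediate. A Klein--Gordon wave packet is bounded by $\langle x^0\rangle^{-3/2}$ times a Schwartz norm of its momentum profile (\cite{hor97}, Section 7.2). Therefore
\[
 \|\phi\,u(\cdot-y)\|\ls\langle y\rangle^{\frac32}\la^{-\frac32}\|\phi\|\prod_{j=i_+}^n\tau_j
 \ls\langle y\rangle^{\frac32}\la^{-1}\prod_{j=i_+}^n\tau_j\,.
\]

Let $k$, $k'$ be the momenta of two hard vertices with $i_-\leq j<i_+$. The function $u$ does not depend on them, and $\nu*\nu$ is $2\pi$ times the Lebesgue measure on the future cone. By Plancherel's theorem, the norm of \eqref{cross} in $L^2(d\nu(k)\,d\nu(k'))$ is at most $\con\|\phi\,u(\cdot-y)\|$. Every other vertex $j\geq i_-$ contributes a factor $\ls\si_j$, either through $\la_j^{-1}$ or through the $L^2(d\nu)$ norm in $k_j$. Integration over the $\xi_j$ and $y_j$, with \eqref{wiener}, gives the claim.
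\end{proof}

\subsection{Use of the gauge condition}

\begin{proof}[Proof of Theorem \ref{main}]
It remains to prove \eqref{key}. By Lemmas \ref{red} and \ref{kin} it suffices to consider a reduced chain with the properties (a) and (b); the restriction of frequencies does not affect them. In case (B) with $i_+=n+1$ we have $\la_{i_-}=L$, and Lemma \ref{power} gives $|\Mc|\ls1/L$.

In the other cases $\tau_n\si_n\leq1$, and Lemma \ref{power} bounds every reduced chain with the given data by $\ls J\tau_n\si_n$. Here $J=\Theta$ in case (A), and $J=\la_{i_-}^{-1}$ in case (B). Put $I=\max_j\la_j\si_j$. The definition of the $\si_j$ gives
\begin{equation}\label{I}
 \si_n\leq I/L\,,\qquad I\leq\la_1/\tau_1\quad\text{in case (A)}\,,\qquad I\leq\la_{i_-}\quad\text{in case (B)}\,.
\end{equation}
At the last vertex we use the identities
\begin{align}
 2m\fsl A\psi_0&=(m-i\fsl\p)(\fsl A\psi_0)+i\ga^a\ga^b(\p_aA_b)\psi_0+2iA\cdot\p\psi_0\,,\label{gordon}\\
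 A\cdot\p&=\frac1{x^0}\Big[\sum_iA^iN_i+(x\cdot A)\p_0\Big]\,.\label{boost}
\end{align}
The first follows from the Dirac equation for $\psi_0$. We insert it into \eqref{chain} and examine the three terms.

In the first term, integration by parts multiplies line $n$ by $m-\fsl p$. By (a), this gives $\tau_n^{-1}$ times a reduced chain.

The second term is $\si_n$ times a reduced chain, because $\si_n^{-1}\p A$ is a vertex.

In the third term we use \eqref{boost}. By (b), both $LA^i/x^0$ and $L\,x\cdot A/x^0$ are vertices. We integrate $\p_0$ and $N_i$ by parts. The derivative $\p_0$ multiplies line $n$ by a constant times $p^0$, or acts on the last vertex, and both operations preserve the class. The boost $N_i$ is distributed over the whole chain by the Leibniz rule. It maps the source to a source by (a), and lines to lines. It maps the $j$-th vertex to $\la_j\si_j$ times a vertex, since $|N_i(k\cdot x)|\ls\la_j\si_j$ on its support and $\la_j\si_j\geq1$. The third term is thus $I/L$ times a finite sum of reduced chains.

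All these chains have the original lengths, signs and kinds of vertices. Consequently
\[
 |\Mc|\ls\Big(\frac1{\tau_n}+\si_n+\frac IL\Big)J\tau_n\si_n\leq\frac{3IJ}L\,.
\]
By \eqref{I}, $IJ\leq(\la_1/\tau_1)^{1/2}\leq\La_*^{1/2}$ in case (A), and $IJ\leq1$ in case (B). This proves \eqref{key}.
\end{proof}

\section{First order field and optimality of the rates}\label{opt}

In this section we impose all the hypotheses of \cite{her23} on $B$ and $\rho$, so that the field $\psi^{(1)}$ defined there is at our disposal.

\begin{thm}\label{sharp}
One has $\psi^{[1]}=\psi^{(1)}$ on $\Fc^S$. Moreover:
\begin{itemize}[itemsep=0pt]
\item[(i)] for each $\bar m>m$ there is a $\chi$ with $\liminf_{\La\to\infty}\La^{\frac12}\|\psi^{[1]}(\chi_\La)\Omega\|>0$;
\item[(ii)] for $\bar m=m$ and $d\geq0$ there is a $\chi$ with $\lim_{\La\to\infty}\La\|\psi^{[1]}(\chi_\La)\Omega\|=\infty$.
\end{itemize}
\end{thm}
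\begin{proof}
If $\bar\chi=\phi\,(m-\fsl p)$ with $\phi$ a Schwartz function, then both fields equal $-e\int\phi\fsl A^\inc\psi^\inc\,dx$. Their difference $\Delta(\chi)$ thus vanishes whenever $\hat\chi$ is $p^2-m^2$ times a Schwartz function. It remains to consider $\hat\chi$ supported in one half of $p^2\geq m^2/4$. Take $\bar m=m$. Then $\Delta(\chi_\La)=c_\La\Delta(\chi)$, where $c_\La\to1$ is the value of $G_\La$ on that sheet. By Theorem \ref{main} and by Theorem 3 of \cite{her23}, $\Delta(\chi_\La)\Phi\to0$. Hence $\Delta=0$.

Let $\hat\chi$ have compact support in the open past cone. Put $r=-q$ and $p_u=r-\w l+ul$. The profile of $\psi^{(1)}(\chi_\La)$ is computed in the proof of Theorem 3 of \cite{her23}. Up to a nonzero constant, and modulo $l$, it is
\begin{equation}\label{vL}
 v_\La(\w,l,q)=\Big\{-\w\,(G_\La\ov{\hat\chi})(r-\w l)\frac{\fsl l\ga}{2\,r\cdot l}
 +\pi\int\sgn(u)\,G_\La(p_u)Y(u)\,du\Big\}P(r)\,,
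\end{equation}
where
\[
 Y(u)=(\p\hat\rho)(ul)\,\ov{\hat\chi}(p_u)+\hat\rho(ul)\,(\p\ov{\hat\chi})(p_u)
 -\p_u\Big[\frac{p_u}{r\cdot l}\hat\rho(ul)\ov{\hat\chi}(p_u)\Big]\,.
\]
Keeping only the $\Hc_\reg$ component, and $q$ in a compact set, we have
\begin{equation}\label{low}
 \|\psi^{(1)}(\chi_\La)\Omega\|^2\geq c\int\big|v_\La(\w,l,q)-v_\La(0,l,q)\tilde h(\w,l)\big|^2\,\frac{d\w}\w\,d^2l\,d^3\qq\,.
\end{equation}
Since $p_u^2=m^2+2(\w-u)\,q\cdot l$, the integral in \eqref{vL} is $O(1/\La)$ on compact sets, by \eqref{Gest}.

(i) Choose a point with $\w>0$ and $(q+\w l)^2=\bar m^2$. For a transverse direction the matrix $\fsl l\ga P(r)$ is not zero. We can thus choose $\chi$ so that the coefficient of $G_\La$ in the first term of \eqref{vL} does not vanish near this point. For large $\La$ we have $|G_\La|\geq\frac12$ on the layer $|\mu-\bar m|\leq c/\La$. So \eqref{low} is at least $c/\La$.

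(ii) Put $\mathsf d(t)=\int e^{ist}d(s)\,ds$. For $u=\w+t/\La$ we have $G_\La(p_u)\to\mathsf d(t\,q\cdot l/m)$, with an integrable majorant given by \eqref{Gest}. Moreover,
\[
 \int\mathsf d(t)\,dt=2\pi d(0)=0\,,\qquad\int\sgn(t)\,\mathsf d(t)\,dt=2i\int\frac{d(s)}s\,ds\neq0\,.
\]
It follows that $\La v_\La\to0$ for each $\w>0$. For $\w=0$, the function $\La v_\La$ tends to a nonzero multiple $v_\infty(l,q)$ of $Y(0)P(r)$. Choose $\chi$ such that, at $r=(-m,\mathbf 0)$, one has $\hat\chi(r)=0$ and $\p_1\ov{\hat\chi}(r)P(r)\neq0$. Then $v_\infty\neq0$ for this $r$ and for $\lb$ orthogonal to the first axis, and hence on an open set. By Fatou's lemma, the lower limit of $\La^2$ times \eqref{low} is at least $c\int|v_\infty\tilde h|^2\,\w^{-1}d\w\,d^2l\,d^3\qq$. This integral diverges at $\w=0$.
\end{proof}

\section{Second order field with the retarded potential}\label{second}

The propagator suggested in Section 5.2 of \cite{her23} is
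\begin{equation}\label{Dret}
 \Dc^\ret_{ab}(x,y)=\tfrac12\Dc_{ab}(x,y)+g_{ab}D^s(x-y)-\p_a^x\big[\ell(x)\,x_bD^s(x-y)\big]\,.
\end{equation}
Here $\Dc_{ab}$ is the commutator function of $A^\inc$, $D^s$ is the half-sum of the retarded and advanced solutions of the wave equation, and $\ell(x)=\frac12\int\rho(z)\log|(x-z)^2|\,dz$.

In the second order, \eqref{YF} contains one term cubic in the fermion operators,
\[
 \psi^{(2)}_3=-eS^\ret*:\!\fsl A^{(1)}\psi^\inc\!:\,,\qquad
 A^{(1)}_a(x)=4\pi\int\Dc^\ret_{ab}(x,y)\,j^{\inc\,b}(y)\,dy\,.
\]
All other terms of this order, including contractions and their counterterms, are linear in $\psi^\inc$. Thus $\psi_3^{(2)}(\chi)\Omega$ is the three-fermion component of $\psi^{(2)}(\chi)\Omega$, however the latter is renormalized. We allow its norm to be infinite.

\begin{thm}\label{false}
Let $\Dc^\ret$ be given by \eqref{Dret}. For each $\bar m>3m$ there is a $\chi$, with $\hat\chi$ of compact support in $p^2>9m^2$, such that for some $c>0$ and all large $\La$
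\[
 \|\psi_3^{(2)}(\chi_\La)\Omega\|\geq c\,\La^{\frac12}\log\La\,.
\]
\end{thm}
\begin{proof}
Let $\hat\chi$ have compact support in $p^2>9m^2$, $p^0<0$. Then $\bar\chi_\La S^\ret$ is a Schwartz function, and no adiabatic cutoff is needed. Consider states with one electron $p$ and two positrons $q_1$, $q_2$. Let their wave functions be smooth and supported in a small neighborhood $U$ of a point with three distinct momenta.

The matrix element of $:\!j^\inc(y)\psi^\inc(x)\!:$ between $\Omega$ and such a state is a conserved Schwartz current in $y$. Its Fourier transform vanishes near the light cone, so its profile is zero and $\Dc_{ab}$ does not contribute. We may therefore put $A^{(1)}=A^s-\p F$, where $A^s=4\pi D^s*j^\inc$ and $F=\ell\,x\cdot A^s$. Since $(\fsl\p F)\psi^\inc=i(m-i\fsl\p)(F\psi^\inc)$, the gradient contributes $ie:\!F\psi^\inc\!:$ to $\psi_3^{(2)}$. Up to a nonzero constant, the wave function on $U$ is then
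\begin{equation}\label{W}
 W_\La=\int e^{iK\cdot x}\big[i\ell(x)x_b\,\bar\chi_\La(x)-(\bar\chi_\La S^\ret)(x)\ga_b\big]dx\ w^b\,,
\end{equation}
where $K=p+q_1+q_2$ and, with the usual spinors $\mathsf u$, $\mathsf v$,
\[
 w^b=\frac{\bar{\mathsf u}(p)\ga^b\mathsf v(q_1)}{(p+q_1)^2}\,\mathsf v(q_2)-(1\leftrightarrow2)\,.
\]

We estimate the integral in \eqref{W} in $L^2(d^4K)$. By \eqref{Gest}, $\|\chi_\La\|$ and $\|\bar\chi_\La S^\ret\|$ are $O(\La^{-1/2})$. By the Appendix, $\bar\chi_\La(x)=O((\La+|x|)^{-N})$ unless $x/\La$ lies in a fixed compact subset of the open past cone. On that subset
\[
 \ell(x)-\log\La=\tfrac12\int\rho(z)\log|(x-z)^2/\La^2|\,dz=O(1)\,.
\]
Indeed, the logarithm is bounded for $|z|\leq c\La$, and the rest is small because $\log|x^2|$ is locally square integrable and $\rho$ decreases rapidly. The function $\ell$ is polynomially bounded everywhere. Replacing it by $\log\La$ thus causes an error $O(\La^{1/2})$. The factor $x_b$ differentiates $G_\La\ov{\hat\chi}$, so the integral equals
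\begin{equation}\label{lead}
 c'\log\La\ (\p_\mu G_\La)(-K)\,\frac{K_b}{\sqrt{K^2}}\,\ov{\hat\chi}(-K)+O_{L^2}(\La^{\frac12})\,,\qquad c'\neq0\,.
\end{equation}
At $\mu=\bar m+t/\La$, the function $\La^{-1}\p_\mu G_\La$ tends locally uniformly to $-i\int se^{-ist}d(s)\,ds$, which is not identically zero. Hence $|\p_\mu G_\La|\geq c\La$ on a $\mu$-interval of length $c/\La$ at a distance $O(1/\La)$ from $\bar m$.

It remains to choose $U$ and $\chi$. Current conservation gives
\[
 K\cdot w=\frac{\bar{\mathsf u}(p)\fsl q_2\mathsf v(q_1)}{(p+q_1)^2}\,\mathsf v(q_2)-(1\leftrightarrow2)\,.
\]
Take $\qq_2=0$ and $\qq_1=2\pp\neq0$, with $|\pp|$ such that $K^2=\bar m^2$. The spinors $\mathsf v(q_1)$ and $\mathsf v(q_2)$ are linearly independent, since $\fsl q_1-\fsl q_2$ is invertible. The sum of $|\bar{\mathsf u}(p)\fsl q_2\mathsf v(q_1)|^2$ over spins is proportional to
\[
 \operatorname{Tr}\big[(\fsl p+m)\fsl q_2(\fsl q_1-m)\fsl q_2\big]=4m^2(p^0q_1^0+\pp\cdot\qq_1-m^2)>0\,.
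\]
So $K\cdot w\neq0$ for some spins, and we choose $\chi$ with $\ov{\hat\chi}(-K)\,K\cdot w\neq0$ at this point.

The map $(p,q_1,q_2)\mapsto K$ is a submersion there, because the velocities are distinct. We may thus take for $U$ a small coordinate box with $K$ as four of the coordinates. The first term of \eqref{lead} then contributes at least $c\La^{1/2}\log\La$ to the norm of $W_\La$ in $L^2(U)$, and the error contributes $O(\La^{1/2})$.
\end{proof}

\section{Conclusions and discussion}\label{diss}

In the almost radial gauge, the emission and absorption of any number of incoming photons by the Dirac field is free of infrared divergences. The formal series $\psi^\inc+\sum_n\psi^{[n]}$ has operator coefficients on $\Fc^S$, and its unmodified incoming limit at $\bar m=m$ is $\psi^\inc$, order by order. This includes the processes of pair annihilation, which do not occur in the first order. The exponents $1$ and $\frac12$ are the best ones valid for all $n$, and on the mass shell the loss $\delta$ cannot be dropped. We do not claim that the series converges, or that $\psi^{[n]}$ leaves $\Fc^S$ invariant for $n\geq2$.

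For the complete field with the propagator \eqref{Dret}, the statement that each correction has a vanishing limit for every $\bar m$ is false. The proof shows the cause. The gauge function $\ell\,x\cdot A^s$ is adapted to a potential which decays as a Coulomb field. The pair creation part of $A^s$ does not decay in norm, and the factor $\ell\,x$ makes it grow. This is an objection to one tentative propagator, and leaves other choices open. Whether a renormalized theory including the internal photon lines satisfies the asymptotic condition at $\bar m=m$ remains undecided.

\setcounter{subsection}{0}
\renewcommand{\thesubsection}{\Alph{subsection}}
\section*{Appendix}

\subsection{Non-stationary phase estimates}

We prove the localization near the sets \eqref{sets}.

\emph{Propagator.} The cutoff $\vt(|p|/Q^2)$ is a convolution with a function negligible outside the unit ball. It is unchanged by multiplication with $\vt(|\pp|/2Q^2)$. It thus suffices to consider, for $t\geq0$,
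\[
 \theta_\tau(t)\int e^{i(\pp\cdot\xx\mp tE_\pp)}\,\Pi_\pm(\pp)\,\vt(|\pp|/2Q^2)\,d^3\pp\,.
\]
On the support $|\nabla E_\pp|\leq1-cQ^{-4}$. For $|\xx|\geq(1-Q^{-5})t$, the derivative of the phase in the direction of $\xx$ is therefore at least $cQ^{-4}|x|$, while the higher derivatives are $O(|x|)$. Each integration by parts gains $Q^8/|x|$. For $|x|\geq Q^9$ the result is negligible, with any polynomial weight. If $\tau\leq4Q^9$, the ball $|x|\leq Q^9$ lies within $\con\,Q^9$ of the second set in \eqref{sets}. Otherwise $\theta_\tau$ vanishes on this ball.

\emph{Test function.} In the unaveraged case the claim follows from the rapid decrease of $\chi$. Otherwise, by \eqref{G}, $\bar\chi_\La(x)$ is an integral over $s\in\operatorname{supp}d$ of oscillatory integrals with the phase $p\cdot x\pm s\La\sqrt{p^2}$. The gradient of the phase is $x+s\La u$, where $u=\pm p/\sqrt{p^2}\in H_1$. On the support of the cutoff $\vt(|p|/Q)$ we have $u^0\leq\con\,Q$ and $u^0-|\mathbf u|\geq1/(2u^0)$. Choose $c$ in \eqref{sets} smaller than $\frac12\min\operatorname{supp}d$. Outside the first set in \eqref{sets} we then have
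\[
 |x+s\La u|\geq c'Q^{-2}(\La+|x|)\,.
\]
The derivatives of the phase of order $k\geq2$ are $O(\La Q^k)$, and those of the amplitude of order $k$ are $O(Q^k)$. Each integration by parts thus gains $Q^C/(\La+|x|)$, with a fixed $C$. The result is negligible, with any polynomial weight, if $\La+|x|\geq Q^{C+1}$. If $\La+|x|<Q^{C+1}$, then $x$ lies within $\con\,Q^{C+1}$ of the set.

If $\hat\chi$ has a fixed compact support, the points $-su$ fill a compact subset of the open past cone. The same argument then gives $\bar\chi_\La(x)=O((\La+|x|)^{-N})$ for $x/\La$ outside any neighborhood of this subset.

\end{document}
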